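\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Dm}{\overline{\mathcal D}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ba}{\operatorname{B}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\TT}{\widetilde\Theta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Ordered chord words and the homology of spaces of pure braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komendarczyk, Koytcheff, and Voli\'c proved that the transport of a diagram-valued power series connection is a Hopf algebra isomorphism from the homology of a space of pure braids to the homology of the cobar construction on Kontsevich's diagrams. We give a short direct proof: each side has a basis of ordered words, and the transport matches the two bases. Neither Chen's loop space de Rham theorem nor the formality quasi-isomorphism is used. We also obtain their description of homotopy classes by trivalent trees, without link diagrams or the Kontsevich integral. Finally, we deduce their result on graphing from the homotopy type of one link complement.
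\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\Conf(m,\R^n)$ be the space of ordered configurations of $m$ points in $\R^n$, with $n\geq 3$. A based loop in $X$ is a pure braid in $\R^{n+1}$. The main theorem of Komendarczyk, Koytcheff, and Voli\'c \cite{KKV} identifies the Hopf algebra $H_*(\Omega X)$ with the homology of a complex of diagrams, by means of explicit integrals. This paper gives a simpler proof of that theorem and of the results that accompany it. Coefficients are real unless we say otherwise.

Each argument rests on singling out the strand with the largest label.
\begin{itemize}
\item[$(i)$] Sorting the components of a diagram by their largest label gives a basis for the homology of the cobar construction. Comparing it with the classical basis of $H_*(\Omega X)$ proves the main theorem (Theorem \ref{T:main}).
\item[$(ii)$] Homotopy classes correspond to connected diagrams (Theorem \ref{T:prim}). Counting the leaves that carry the largest label shows that they inject into trivalent trees (Theorem \ref{T:trees}).
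\item[$(iii)$] Viewing the last strand in the complement of the others shows that graphing is injective on homotopy groups (Theorem \ref{T:graph}).
\end{itemize}

\subsection{Overview of results}

Let $\D(m)$ be Kontsevich's commutative differential graded algebra (CDGA) of diagrams, and let $\Dm(m)$ be the version in which multiple edges are allowed. We write $A$ for either one, $\Ba A$ for its bar construction, and $\Ba^*A$ for the dual cobar construction. Configuration space integrals define a map $I$ from $A$ to differential forms on $X$. Following it by Chen's iterated integrals gives forms on $\Omega X$:
\[
\Phi[\Gamma_1|\cdots|\Gamma_r]=\int I(\Gamma_1)\cdots I(\Gamma_r).
\]
The power series connection of \cite{KKV} and its transport are
\begin{equation}\label{E:omega}
\omega=\sum_\Gamma I(\Gamma)\otimes\frac{[\Gamma^*]}{|\Aut\Gamma|},
\qquad
\Theta(c)=\Big\langle 1+\int\omega+\int\omega\omega+\cdots,\ c\Big\rangle\ \in\ \Ba^*A.
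\end{equation}
Here $\Gamma$ runs over a basis of nonempty diagrams, and $c$ is a smooth chain in $\Omega X$.

\begin{thm}[{\cite[Theorem 1.1]{KKV}}]\label{T:main}
Let $n\geq3$ and $m\geq 1$, and let $A$ be $\D(m)$ or $\Dm(m)$.
\begin{itemize}
\item[(a)] The transport $\Theta$ is a chain map, and it is the transpose of $\Phi$.
\item[(b)] It induces an isomorphism of Hopf algebras $H_*(\Omega X)\to H_*(\Ba^*A)$.
\end{itemize}
\end{thm}

We write $P(-)$ for primitives and $Q(-)$ for indecomposables, and we abbreviate $P\Dm(m)^*$ to $P$. This is a complex under the dual differential $\delta^*$. We suppress the Hurewicz map from the notation.

\begin{thm}[{\cite[Theorem 1.2]{KKV}}]\label{T:prim}
The maps $\Theta$ and $\Phi$ induce isomorphisms
\[
\pi_*(\Omega X)\otimes\R\cong PH_*(\Ba^*A)\cong H_{*+1}(P),
\qquad
H^{*+1}(Q\Dm(m))\cong QH^*(\Ba A)\cong\operatorname{Hom}(\pi_*(\Omega X),\R).
\]
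\end{thm}

For $i<j$, let $B_{j,i}\in\pi_{n-2}(\Omega X)$ be the class in which point $j$ travels around point $i$. Let $L_j$ be the Lie algebra generated by $B_{j,1},\dots,B_{j,j-1}$ under the Samelson product. Let $\T^n(m)$ be the space of trivalent trees with leaves labeled in $\{1,\dots,m\}$, modulo the graded AS and IHX relations. A bracket monomial $C$ in the generators of $L_j$ determines a tree $T(C)$, with the root labeled $j$ and a leaf labeled $i$ for each occurrence of $B_{j,i}$.

\begin{thm}[{\cite[Theorem 1.7]{KKV}}]\label{T:trees}\
\begin{itemize}
\item[(a)] For any bracket monomial $C$ in the $B_{j,i}$, the class $\Theta(C)$ is represented by a cycle $\Gamma_C^*\in P$. This cycle is the sum, with coefficients $\pm1$, of the successive blow-ups of the corresponding product of chords, performed from the innermost brackets outward.
\item[(b)] Keeping only trivalent trees turns $\Theta$ into an injection $\TT\colon\pi_*(\Omega X)\otimes\R\to\T^n(m)$.
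\item[(c)] If $C$ is a monomial in the generators of $L_j$, then $\TT(C)$ is $\pm T(C)$ plus trees with at least two leaves labeled $j$. Thus $\langle\TT(C),T(C)\rangle=\pm1$ for the Kronecker pairing of any basis of trees that contains $T(C)$.
\item[(d)] If in addition no generator is repeated in $C$, then $\Gamma^*_C=\pm T(C)$.
\end{itemize}
\end{thm}

The last result concerns the map $G$ that sends a $k$-fold loop $f=(f_1,\dots,f_m)$ to the string link with components $t\mapsto(f_i(t),t)$. In \cite[Theorem 1.9]{KKV}, it is shown to be injective on a submodule spanned by brackets without repeats. That restriction is unnecessary.

\begin{thm}\label{T:graph}
For $n\geq3$, $k\geq1$, and $\ell\geq0$, the map $G_*\colon\pi_\ell(\Omega^kX)\to\pi_\ell\Emb_c\big(\coprod_m\R^k,\R^{n+k}\big)$ is injective.
\end{thm}

\subsection{Relation to earlier work}

The proof of Theorem \ref{T:main} in \cite{KKV} verifies a twisted cochain condition for $\omega$ and then invokes the quasi-isomorphism of \cite{KKV0} and a lemma of Hain \cite{Hain}. That quasi-isomorphism depends in turn on Chen's de Rham theorem for loop spaces \cite{Chen} and on the theorem that $I$ is a quasi-isomorphism \cite{Kon,LV}. We use none of these results. About the integrals, we need only their formal identities and their values on single chords. The other inputs are the Fadell--Neuwirth fibration, the Bott--Samelson theorem, and the K\"unneth theorem for bar constructions.

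The proof of Theorem \ref{T:trees}(b) in \cite{KKV} passes through a complex of link diagrams and uses results of Habegger and Masbaum \cite{HM} and Bar-Natan \cite{BN}. Here it follows in a few lines from part (c).

Several of our ingredients are borrowed. The basis of $H_*(\Omega X)$ is found in work of Cohen and Gitler \cite{CG} and Fadell and Husseini \cite{FH}. The cancellation at a univalent vertex in Lemma \ref{L:cancel} adapts the device used to compute the cohomology of $\D(m)$ \cite[Chapter 8]{LV}. The closest precedent for our treatment of diagrams is the work of \v Severa and Willwacher \cite{SW} for $n=2$. They use the same weight grading, compute the homology of connected diagrams (with a direct argument sketched in an appendix), and project to trees, quoting injectivity from Alekseev and Torossian \cite{AT}. Lambrechts and Turchin \cite{LT} proved a result similar to Theorem \ref{T:prim}. Formula \eqref{E:bracket}, which we rederive, and the idea of counting leaves in Theorem \ref{T:trees}(c) come from \cite{KKV}.

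The statement of Theorem \ref{T:graph} is also known. Koytcheff \cite[Theorem A]{Koy} treated two components, and Gauniyal and Turchin \cite[Appendix A]{GT} proved the stronger result that $G$ has a homotopy retraction. We apply the classical linking coefficient construction (see Haefliger \cite{Hae}) to the trace of a nullhomotopy, which avoids fibrations of embedding spaces.

\subsection{Organization of the paper}

Section \ref{S:background} fixes conventions for diagrams and bar constructions. Section \ref{S:main} proves Theorem \ref{T:main}, and Section \ref{S:trees} proves Theorems \ref{T:prim} and \ref{T:trees}. Section \ref{S:graph} proves Theorem \ref{T:graph} and does not involve diagrams.

\section{Diagrams and their bar construction}\label{S:background}

We recall the diagram algebras in Section \ref{S:diagrams} and the bar and cobar constructions in Section \ref{S:bar}. The conventions are those of \cite{KKV}.

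\subsection{The algebras of diagrams}\label{S:diagrams}

A \emph{diagram} is a finite graph with \emph{segment vertices} $1,\dots,m$ and some \emph{free vertices}. Each free vertex has valence at least three and is connected by a path to a segment vertex. For even $n$, an orientation is an ordering of the edges. For odd $n$, it consists of a direction on each edge and a numbering of the free vertices starting from $m+1$. A transposition or an edge reversal changes the sign of a diagram.

The space $\Dm(m)$ is spanned by oriented diagrams, with self-loops set to zero. In its quotient $\D(m)$, multiple edges are also set to zero. A diagram with $e$ edges and $v$ free vertices has degree $(n-1)e-nv$. The product glues diagrams along their segment vertices.

A \emph{chord} is an edge between segment vertices. For $i<j$, the diagram $\Gamma_{j,i}$ consists of one chord $i\to j$. The differential $\delta$ is the signed sum of the contractions of all edges other than chords. For even $n$, contracting the $r$th edge has sign $(-1)^r$. For odd $n$, contracting an edge $a\to b$ with $a<b$ has sign $(-1)^{b-m}$.

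The \emph{weight} $w=e-v$ is additive under products and is preserved by $\delta$. A nonempty diagram satisfies $2e\geq3v+1$, that is, $v\leq2w-1$. Hence each weight contains only finitely many diagrams, and nonempty diagrams have positive weight and positive degree. The nonzero diagrams of weight one are the $\Gamma_{j,i}$, because $v=1$ and $e=2$ would force a self-loop.

Removing the segment vertices, while keeping the open edges, cuts a diagram into components that we call its \emph{pieces}. A chord counts as a piece. The algebra $\Dm(m)$ is free graded commutative on the diagrams with one piece.

The functional $\Gamma^*$ sends $\Gamma'$ to the signed number of isomorphisms $\Gamma'\to\Gamma$ fixing the segment vertices. Thus the $\Gamma^*/|\Aut\Gamma|$ form the basis dual to the diagrams, and $P$ is spanned by the $\Gamma^*$ with one piece. The element $\delta^*\Gamma^*$ is the signed sum of all \emph{blow-ups} of $\Gamma$. A blow-up moves at least two half-edges from a vertex to a new free vertex and joins these two vertices by an edge, in such a way that the result is again a diagram.

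\subsection{Bar and cobar constructions}\label{S:bar}

The complex $\Ba A$ is spanned by words $[a_1|\cdots|a_r]$ in elements of positive degree. Such a word has degree $\sum(|a_i|-1)$. With $\bar a=(-1)^{|a|}a$, the differential is
\begin{equation}\label{E:bar}
d[a_1|\cdots|a_r]=\sum_{i=1}^r(-1)^i[\bar a_1|\cdots|\bar a_{i-1}|\delta a_i|\cdots|a_r]
-\sum_{i=1}^{r-1}(-1)^i[\bar a_1|\cdots|\bar a_{i-1}|\bar a_ia_{i+1}|\cdots|a_r].
\end{equation}
The dual $\Ba^*A$ is paired with $\Ba A$ letter by letter and carries the transposed differential $d^*$. It is a differential graded Hopf algebra whose product is concatenation and whose one-letter words are primitive. A quotient CDGA $F$ of $A$ gives a differential graded subalgebra $\Ba^*F\subset\Ba^*A$.

These complexes are finite-dimensional in each weight, and we argue one weight at a time. For $n=3$, one degree can meet infinitely many weights, and the dual is then a product over weights. This will not affect homology, which turns out to involve at most one weight in each degree.

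We use two standard facts.
\begin{itemize}
\item[(K)] \emph{The K\"unneth theorem} \cite{EM}, \cite[Chapter X]{ML}. Let $F$ and $F'$ be connected graded algebras with zero differential, finite-dimensional in each weight. Then concatenation $\Ba^*F\otimes\Ba^*F'\to\Ba^*(F\otimes F')$, the transpose of the Alexander--Whitney map, is a quasi-isomorphism.
\item[(F)] A map of finitely filtered complexes is a quasi-isomorphism if its associated graded map is one.
\end{itemize}
Filtering by the number of free vertices has the effect of setting $\delta=0$ in the associated graded complex. Indeed, $\delta$ changes this number by one, while multiplication preserves it.

\section{The transport and bases of ordered words}\label{S:main}

Call a word in symbols $y_{j,i}$, $1\leq i<j\leq m$, \emph{ordered} if the first indices of its letters are nondecreasing. Section \ref{S:transport} shows that $\Theta$ is multiplicative. Sections \ref{S:braids} and \ref{S:cobar} give bases of ordered words for its source and its target. Section \ref{S:proof} compares them.

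\subsection{The transport as a transpose}\label{S:transport}

Let $\alpha_{j,i}$ be the pullback of the unit volume form on $S^{n-1}$ by the Gauss map $(x_j-x_i)/|x_j-x_i|$. The form $I(\Gamma)$ is obtained by multiplying these forms over the edges of $\Gamma$ and integrating out the free vertices. All we need is that $I$ is a map of CDGAs with $I(\Gamma_{j,i})=\alpha_{j,i}$ \cite[Chapter 9]{LV}.

As usual, loops are piecewise smooth and $H_*(\Omega X)$ is computed with smooth chains. Iterated integrals of forms of positive degree satisfy two identities, which follow from the theorems of Stokes and Fubini \cite[Chapter I]{Chen}. First, $[\beta_1|\cdots|\beta_r]\mapsto\int\beta_1\cdots\beta_r$ carries the differential \eqref{E:bar} to the exterior derivative. Second, for the Pontryagin product of chains,
\begin{equation}\label{E:fubini}
\Big\langle\int\beta_1\cdots\beta_r,\ c\cdot c'\Big\rangle
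=\sum_{i=0}^r\Big\langle\int\beta_1\cdots\beta_i,\ c\Big\rangle\Big\langle\int\beta_{i+1}\cdots\beta_r,\ c'\Big\rangle .
\end{equation}

\begin{lem}\label{L:transpose}
For every $\gamma\in\Ba A$, we have $\Theta(c)(\gamma)=\langle\Phi(\gamma),c\rangle$. The map $\Theta$ is a unital, multiplicative chain map.
\end{lem}

\begin{proof}
The coefficients in \eqref{E:omega} form the basis dual to the diagrams. So evaluating the series $1+\int\omega+\cdots$ on $[\Gamma_1|\cdots|\Gamma_r]$ gives $\int I(\Gamma_1)\cdots I(\Gamma_r)$, which proves the formula. Since $I$ is a map of CDGAs, $\Phi$ is a cochain map, so its transpose is a chain map. Identity \eqref{E:fubini} says that $\Theta(c\cdot c')=\Theta(c)\Theta(c')$, and the constant loop maps to $1$.
\end{proof}

\subsection{A basis for the homology of braids}\label{S:braids}

Put $X_j=\Conf(j,\R^n)$. Forgetting the last point is a fiber bundle $X_j\to X_{j-1}$ \cite{FN}, with fiber
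\[
Y_j=\R^n\setminus\{q_1,\dots,q_{j-1}\}\simeq\textstyle\bigvee_{j-1}S^{n-1}.
\]
It has a section that adds a point to the right of all the others. These sections include each $Y_j$ in $X$. The class $B_{j,i}$ is the adjoint of a small sphere about $q_i$ in $Y_j$.

On this sphere, the Gauss map of a pair $l<k$ is constant if $k<j$ and lands in a hemisphere if $k>j$. If $k=j$, its degree is $\pm\delta_{il}$. Integrating $\int\alpha_{k,l}$ over $B_{j,i}$ amounts to integrating $\alpha_{k,l}$ over the sphere. So we can orient the spheres so that
\begin{equation}\label{E:pairing}
\Big\langle\int\alpha_{k,l},\ B_{j,i}\Big\rangle=\delta_{jk}\delta_{il}.
\end{equation}

\begin{lem}\label{L:braids}
The ordered words in the $B_{j,i}$ form a basis of $H_*(\Omega X)$.
\end{lem}

\begin{proof}
The sections split the homotopy exact sequences of the bundles. Hence loop multiplication
\begin{equation}\label{E:split}
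\Omega Y_1\times\cdots\times\Omega Y_m\longrightarrow\Omega X
\end{equation}
is a weak equivalence. By the Bott--Samelson theorem \cite{BS}, $H_*(\Omega Y_j)$ is the free associative algebra on $B_{j,1},\dots,B_{j,j-1}$. The homology of the product is the tensor product of these algebras.
\end{proof}

\subsection{A basis for the homology of the cobar construction}\label{S:cobar}

We now imitate \eqref{E:split} with diagrams. Define the \emph{height} of a piece to be the largest segment vertex to which it is attached. Contracting an edge may break a piece into several, but it does not change the set of segment vertices that are touched. So one of the resulting pieces has the original height. The diagrams having a piece of height different from $j$ therefore span a differential ideal of $A$.

Let $F_j$ be the quotient by this ideal. It is spanned by the diagrams all of whose pieces have height $j$, including the empty diagram. Sorting pieces by height gives
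\begin{equation}\label{E:tensor}
A\cong F_1\otimes\cdots\otimes F_m\qquad\text{as graded algebras, ignoring $\delta$.}
\end{equation}
This holds for $\D(m)$ too, since multiplying pieces of different heights cannot create a multiple edge.

Let $E_j$ be the quotient of $F_j$ by its part of weight at least two. It has basis $1,\Gamma_{j,1},\dots,\Gamma_{j,j-1}$. Its differential is zero, and so is the product of any two chords.

\begin{lem}\label{L:cancel}
The projection $F_j\to E_j$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The kernel is $U\oplus M$. Here $U$ is spanned by the diagrams in which $j$ is univalent with a free neighbor, and $M$ by those in which $j$ has valence at least two. No contraction lowers the valence of $j$, so $M$ is a subcomplex. For a diagram in $U$, only the contraction of the edge at $j$ raises this valence. Up to sign, that contraction is thus the component $U\to M$ of $\delta$.

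This contraction deletes the pendant edge and renames its free endpoint $j$. It creates no self-loop or multiple edge, and all the resulting pieces have height $j$. To invert it, take a diagram in $M$, declare the vertex $j$ free, and join it by a new edge to a new segment vertex $j$. The pieces then merge into a single piece of height $j$.

These operations identify automorphism groups, together with their actions on orientations. Hence $U\to M$ is an isomorphism. The kernel is its mapping cone up to a shift, so the kernel is acyclic.
\end{proof}

\begin{lem}\label{L:cobar}
The ordered words in the cycles $x_{j,i}=[\Gamma_{j,i}^*]$ form a basis of $H_*(\Ba^*A)$.
\end{lem}

\begin{proof}
Consider the chain maps given by inclusion and concatenation:
\[
\Ba^*E_1\otimes\cdots\otimes\Ba^*E_m\longrightarrow
\Ba^*F_1\otimes\cdots\otimes\Ba^*F_m\longrightarrow\Ba^*A.
\]
The first is a quasi-isomorphism by Lemma \ref{L:cancel} and (F), applied to the filtration by word length. When $\delta$ is set to zero, the second is a quasi-isomorphism by \eqref{E:tensor} and (K). By (F), it remains one when $\delta$ is restored. Finally, $\Ba^*E_j$ is the free associative algebra on $x_{j,1},\dots,x_{j,j-1}$, with zero differential.
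\end{proof}

In particular, the homology of weight $w$ lies in degree $(n-2)w$.

\subsection{Proof of Theorem \ref{T:main} (the Hopf algebra isomorphism)}\label{S:proof}

\begin{proof}
Part (a) is contained in Lemma \ref{L:transpose}.

For part (b), the class $\Theta(B_{j,i})$ has degree $n-2$, so by Lemma \ref{L:cobar} it is a linear combination of the $x_{k,l}$. Its coefficients are its values on the cocycles $[\Gamma_{k,l}]$. By Lemma \ref{L:transpose} and \eqref{E:pairing}, we get
\begin{equation}\label{E:generators}
\Theta(B_{j,i})=x_{j,i}.
\end{equation}
Being multiplicative, $\Theta$ takes the basis of Lemma \ref{L:braids} bijectively to the basis of Lemma \ref{L:cobar}. So it is an isomorphism of algebras.

The class $B_{j,i}$ is primitive because it is spherical, and $x_{j,i}$ is primitive because it has one letter. The algebra maps $\Delta\circ\Theta$ and $(\Theta\otimes\Theta)\circ\Delta$ thus agree on generators, and so they are equal. Hence $\Theta$ is an isomorphism of Hopf algebras.
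\end{proof}

\begin{rem}
The proof applies to any CDGA map $I$ that sends each $\Gamma_{j,i}$ to a form cohomologous to $\alpha_{j,i}$. Lemma \ref{L:cobar} also shows that $\Ba^*\D(m)\subset\Ba^*\Dm(m)$ is a quasi-isomorphism.
\end{rem}

\section{Primitive cycles and trees}\label{S:trees}

By the preceding remark, we may take $A=\Dm(m)$ in this section. Section \ref{S:comm} computes commutators of connected diagrams. Sections \ref{S:primproof} and \ref{S:treeproof} then prove Theorems \ref{T:prim} and \ref{T:trees}.

We will use the Milnor--Moore theorem \cite{MM}. For a simply connected space $Y$, it says that the Hurewicz map is an isomorphism $\pi_*(\Omega Y)\otimes\R\to PH_*(\Omega Y)$, taking Samelson products to graded commutators. Together with \eqref{E:split}, it gives
\begin{equation}\label{E:free}
\pi_*(\Omega X)\otimes\R=L_2\oplus\cdots\oplus L_m,
\end{equation}
where $L_j=\pi_*(\Omega Y_j)\otimes\R$ is the free graded Lie algebra on $B_{j,1},\dots,B_{j,j-1}$.

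\subsection{Commutators and blow-ups}\label{S:comm}

Define a bilinear product on $A^*$ by $\Gamma^*\,\Gamma'^*=(\Gamma\Gamma')^*$. Let $\xi,\eta\in P$ have degrees $a$ and $b$. Isomorphisms of diagrams take pieces to pieces, so the reduced coproduct of $\xi\eta$ is $\xi\otimes\eta+(-1)^{ab}\eta\otimes\xi$. Transposing \eqref{E:bar} gives $d^*[\xi]=-[\delta^*\xi]$ and
\begin{equation}\label{E:bracket}
d^*[\xi\eta]=(-1)^a\big([\xi|\eta]-(-1)^{(a-1)(b-1)}[\eta|\xi]\big)-[\delta^*(\xi\eta)].
\end{equation}
The expression in parentheses is the graded commutator of $[\xi]$ and $[\eta]$.

A blow-up of $\xi\eta$ moves half-edges either of one factor or of both. Hence
\begin{equation}\label{E:join}
\delta^*(\xi\eta)=\pm(\delta^*\xi)\eta\pm\xi(\delta^*\eta)+\{\xi,\eta\},
\end{equation}
where $\{\xi,\eta\}$ is the signed sum of the blow-ups at segment vertices that move half-edges of both factors. Such a blow-up joins the two pieces, so $\{\xi,\eta\}\in P$.

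\subsection{Proof of Theorem \ref{T:prim} (primitive diagrams)}\label{S:primproof}

\begin{proof}
Let $[P]\subset\Ba^*A$ be the subcomplex of words $[\xi]$ with $\xi\in P$. Its elements are primitive and $d^*$ is a derivation. So graded symmetrization
\[
\sigma\colon\Sym[P]\longrightarrow\Ba^*A
\]
is a map of differential graded coalgebras. We claim that it is a quasi-isomorphism.

By (F), we may set $\delta=0$. Then $A$ is a tensor product of free graded commutative algebras, each on one generator $\Gamma$, and only finitely many of them matter in a given weight. If $|\Gamma|$ is odd, the factor is exterior, and its cobar homology has the powers of $[\Gamma^*]$ as a basis. If $|\Gamma|$ is even, the factor is polynomial, and its cobar homology has basis $1,[\Gamma^*]$.

By (K), a basis of monomials of $\Sym[P]$, with the letters written in a fixed order, thus gives a basis of $H_*(\Ba^*A)$. By \eqref{E:bracket}, the letters commute in homology in the graded sense. Each such monomial is therefore homologous to its symmetrization, which proves the claim.

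It follows that $H_*(\Ba^*A)\cong\Sym H_*([P])$ as coalgebras. In characteristic zero, the primitives of the right-hand side are $H_*([P])=H_{*+1}(P)$. Theorem \ref{T:main} and the Milnor--Moore theorem now give the first pair of isomorphisms. The second pair is its dual, since all these groups are finite-dimensional in each degree.
\end{proof}

\subsection{Proof of Theorem \ref{T:trees} (trivalent trees)}\label{S:treeproof}

Call a diagram with one piece a \emph{tree} if that piece contains no cycle. Separating its edges at the segment vertices turns it into a tree with labeled leaves. Trees in $\T^n(m)$ are oriented in the same way as diagrams. The orientation relations are AS, and IHX is the sum of the three blow-ups of a four-valent free vertex.

Both relations preserve the multiset of leaf labels, so $\T^n(m)$ is graded by these multisets. Let $\T_j$ be the summand in which $j$ is the largest label and occurs exactly once. Its trees can be read as bracket expressions rooted at $j$, and AS and IHX then become antisymmetry and the Jacobi identity. This is the usual identification of $\T_j$ with the free Lie algebra $L_j$.

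\begin{proof}
For part (a), define
\begin{equation}\label{E:recursion}
\Gamma^*_{B_{j,i}}=\Gamma_{j,i}^*,\qquad
\Gamma^*_{[C,C']}=(-1)^{|C|+1}\{\Gamma_C^*,\Gamma_{C'}^*\}.
\end{equation}
Unwinding this recursion gives the stated sum of blow-ups. The claim holds for generators by \eqref{E:generators}. Suppose that $\Gamma_C^*$ and $\Gamma_{C'}^*$ are cycles representing $\Theta(C)$ and $\Theta(C')$. By \eqref{E:join}, $\{\Gamma_C^*,\Gamma_{C'}^*\}=\delta^*(\Gamma_C^*\Gamma_{C'}^*)$, which is a cycle. By \eqref{E:bracket}, $[\Gamma^*_{[C,C']}]$ is homologous to the commutator of $[\Gamma_C^*]$ and $[\Gamma_{C'}^*]$, so it represents $\Theta([C,C'])$.

For part (d), the two factors in each step of \eqref{E:recursion} share only the vertex $j$, where each has one edge. So there is exactly one blow-up. It joins the two roots and produces $\pm T([C,C'])$.

We next construct $\TT$. Let $\tau\colon P\to\T^n(m)$ send each trivalent tree to its class and all other diagrams to zero. Contracting an edge of a trivalent tree leaves a single piece only when both endpoints are free. Thus $\delta^*\Gamma^*$, for $\Gamma^*\in P$, contains trivalent trees only when $\Gamma$ is a tree with one four-valent free vertex and all other free vertices trivalent. In that case, these terms form an IHX relation. Hence $\tau\delta^*=0$, and by Theorem \ref{T:prim} we may define $\TT=\tau\circ\Theta$.

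For part (c), let $C$ be a monomial in the generators of $L_j$. Every term of $\Gamma_C^*$ has height $j$. We show by induction that exactly one term is a tree with $j$ univalent, and that this term is $\pm T(C)$.

Consider a blow-up at a segment vertex $i$ that joins two diagrams of height $j$. The result is a tree only if both diagrams are trees and one half-edge of each is moved. If their valences at $j$ are $p,p'\geq1$, the new valence at $j$ is then $p+p'-\delta_{ij}$. This equals one only when $p=p'=1$ and $i=j$. That case is the joining of the two roots, which completes the induction. The statement about pairings follows because trees with different multisets of labels are orthogonal.

For part (b), follow $\TT|_{L_j}$ by the projection to $\T_j$. By part (c), the composite sends each monomial $C$ to $\pm T(C)$, so it is onto. Its source and target have the same finite dimension in each weight, so it is injective. Thus $\TT$ is injective on each $L_j$. Moreover, $\TT(L_j)$ consists of combinations of trees with largest label $j$, so the images for different $j$ are independent. The result follows from \eqref{E:free}.
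\end{proof}

\begin{rem}
In part (c), some hypothesis on $T(C)$ is needed for the pairing to be $\pm1$. For example, $T([B_{2,1},B_{2,1}])=0$ when $n$ is even. In general, the proof gives $\langle\TT(C),T(C)\rangle=\pm\langle T(C),T(C)\rangle$.
\end{rem}

\begin{rem}[Signs]
The recursion also determines the sign in part (d). Take $m\geq3$ and $C=[\cdots[B_{m,1},B_{m,2}],\dots,B_{m,m-1}]$. Number the free vertices of $T(C)$ in order of creation, direct each edge toward its larger endpoint, and order the edges lexicographically.

For odd $n$, the $r$th of the $m-2$ steps contributes $(-1)^{r+1}(-1)^r$, and $m-3$ edges must be reversed. The sign is therefore $-1$. For even $n$, placing each new edge last makes every step contribute $+1$, and sorting the edges takes $\binom{m-2}{2}+m-3$ transpositions. The sign is therefore $(-1)^{m(m-3)/2}$. Replacing the bracket by its negative multiplies these signs by $(-1)^m$ and gives the values tabulated in part (e) of the restatement of \cite[Theorem 1.7]{KKV}.
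\end{rem}

\section{Graphing braids to obtain string links}\label{S:graph}

The space $\Emb_c(\coprod_m\R^k,\R^{n+k})$ consists of smooth embeddings that agree outside the unit disk with the standard link $t\mapsto(q_i,t)$. Here $(q_1,\dots,q_m)$ is the basepoint of $X$. Homotopy groups in this section are not tensored with $\R$.

\begin{proof}[Proof of Theorem \ref{T:graph}]
The map $G_*$ is a homomorphism from a group, where for $\ell=0$ the target is a monoid under stacking. So it suffices to show that its kernel is trivial.

Suppose that $0\neq b\in\pi_{k+\ell}(X)$ and $G_*b=0$. Let $j$ be the least index for which the image of $b$ in $X_j$ is nonzero. Graphing commutes with forgetting components, so we may assume that $m=j$. Then $b$ is represented by a smooth map $f\colon\R^k\times\R^\ell\to Y_j$ that equals $q_j$ outside a compact set.

Choose a smooth nullhomotopy $g^{u,s}$ of $G_*b$, with $u\in\R^\ell$ and $s\in\R$. We take it to be the graph of $f(-,u)$ for $s\leq0$, and the standard link when $s\geq1$ or $|u|$ is large. With $N=k+\ell+1$, its traces
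\[
h_i\colon\R^N\longrightarrow\R^n\times\R^N,\qquad h_i(t,u,s)=\big(g_i^{u,s}(t),u,s\big),
\]
are disjoint proper embeddings. For $i<j$, we have $h_i(z)=(q_i,z)$ outside a compact set. Let $Z$ be the complement of the images of $h_1,\dots,h_{j-1}$.

Let $S$ be the boundary of a large ball $D\subset\R^N$. Then $Y_j\times S\subset Z$, and $h_j|_S$ is the graph of a map $\bar f\colon S\to Y_j$ representing $\pm b$. For $z_0\in S$, the inclusion $Y_j\times\{z_0\}\to Z$ is a homotopy equivalence. Indeed, both spaces are simply connected by general position, since $n\geq3$. By the Thom isomorphism, the reduced integral homology of each is free on the $j-1$ meridians.

In $\pi_{N-1}(Y_j\times S)$, the graph of $\bar f$ is the sum of $\bar f$ and $\{y\}\times S$, for any $y\in Y_j$. The graph bounds the disk $h_j(D)$ in $Z$. If $y$ is far from the origin, then $\{y\}\times S$ bounds the disk $\{y\}\times D$ in $Z$. So $\bar f$ is nullhomotopic in $Z$, and hence in $Y_j$. This contradicts $b\neq0$.
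\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012), 415--463.

\bibitem{BN} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{BS} R.~Bott and H.~Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{CG} F.~R.~Cohen and S.~Gitler, \emph{On loop spaces of configuration spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1705--1748.

\bibitem{EM} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II: Methods of computation}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{FH} E.~Fadell and S.~Husseini, \emph{Geometry and topology of configuration spaces}, Springer, 2001.

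\bibitem{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{GT} N.~Gauniyal and V.~Turchin, \emph{Goussarov--Polyak--Viro type formulas for $(4k-1)$-dimensional knots and links in $\R^{6k}$}, arXiv:2511.14668.

\bibitem{HM} N.~Habegger and G.~Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem{Hae} A.~Haefliger, \emph{Enlacements de sph\`eres en codimension sup\'erieure \`a 2}, Comment. Math. Helv. \textbf{41} (1966), 51--72.

\bibitem{Hain} R.~Hain, \emph{Iterated integrals and homotopy periods}, Mem. Amer. Math. Soc. \textbf{47} (1984), no.~291.

\bibitem{KKV0} R.~Komendarczyk, R.~Koytcheff, and I.~Voli\'c, \emph{Diagram complexes, formality, and configuration space integrals for spaces of braids}, Q. J. Math. \textbf{71} (2020); arXiv:1805.09242.

\bibitem{KKV} R.~Komendarczyk, R.~Koytcheff, and I.~Voli\'c, \emph{Diagrams for primitive cycles in spaces of pure braids and string links}, Ann. Inst. Fourier \textbf{74} (2024), 1745--1807; arXiv:2106.11441. Theorem numbers refer to the arXiv version.

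\bibitem{Kon} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999), 35--72.

\bibitem{Koy} R.~Koytcheff, \emph{Graphing, homotopy groups of spheres, and spaces of long links and knots}, arXiv:2205.00635.

\bibitem{LT} P.~Lambrechts and V.~Turchin, \emph{Homotopy graph-complex for configuration and knot spaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 207--222.

\bibitem{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1079.

\bibitem{ML} S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. \textbf{160} (2011), 175--206; arXiv:0905.1789.

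\end{thebibliography}

\end{document}
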